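\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.06in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rad}{rad}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CPrufer}{C_{2^\infty}}

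\title[Convex hypersurfaces and Milnor's conjecture]
{Flattened Convex Hypersurfaces and Milnor's Conjecture on Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wu and Yan that the Pr\"ufer
$2$-group is the fundamental group of complete, one-ended manifolds of
positive Ricci curvature in dimensions four and five. The basic block is
cut out of an explicit convex hypersurface of Euclidean space, and all
interpolations of metrics come from one curvature estimate. The same
argument realizes every subgroup of $\Q/\Z$ in every dimension at least
five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In 1968 Milnor proved that finitely generated subgroups of the
fundamental group of a complete manifold with $\Ric\ge0$ grow
polynomially, and he conjectured that the whole group is finitely
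generated \cite{Milnor}. Building on Gromov's polynomial growth theorem
\cite{Gromov}, Wilking showed that it suffices to test the conjecture on
abelian groups \cite{Wilking}.

The conjecture is true for surfaces \cite{CohnVossen} and for
three-manifolds \cite{SchoenYau,Liu,Pan}. It is also true under Euclidean
volume growth \cite{Li,Anderson}, under small linear diameter growth
\cite{Sormani}, and for four-manifolds whose universal cover has Euclidean
volume growth \cite{HuangHuang}.

Bru\`e, Naber and Semola found the first counterexamples, in dimension
seven \cite{BNS7} and then in dimension six \cite{BNS6}. Wu and Yan
\cite{WY} recently disproved the conjecture in dimensions four and five,
using the following group.

\begin{definition}
The \emph{Pr\"ufer $2$-group} is the subgroup
$\CPrufer=\bigcup_{j\ge0}2^{-j}\Z/\Z$ of $\Q/\Z$.
\end{definition}

It is a strictly increasing union of finite groups, so it has no finite
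generating set. The purpose of this paper is to give a simpler proof of the
main theorem of \cite{WY}, which is the case $m\in\{2,3\}$ of the following
statement.

\begin{theorem}[Wu--Yan]\label{thm:main}
For every $m\ge2$ there is a connected, orientable, one-ended, complete
Riemannian manifold $(M^{m+2},g)$ with
\begin{equation*}
 \Ric_g>0,\qquad \pi_1(M)\cong\CPrufer .
\end{equation*}
\end{theorem}

Our argument also gives the next result with no additional work. The case
$m=3$ is \cite[Theorem~1.4]{WY}.

\begin{theorem}\label{thm:subgroups}
For every $m\ge3$ and every subgroup $\Gamma\le\Q/\Z$ there is a connected,
orientable, one-ended, complete Riemannian manifold $(M^{m+2},g)$ with
$\Ric_g>0$ and $\pi_1(M)\cong\Gamma$.
\end{theorem}

\subsection{Sketch of the construction}

We keep the topological scheme of \cite{WY}. Let $P$ be an $(m+1)$-ball
with $k$ holes, and let $\sigma$ be a rotation that permutes the holes
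cyclically. The mapping torus of $\sigma$ has two boundary components
$\Sph^m\times\Sph^1$, and the inner circle is homotopic to the $k$-th power
of the outer one. Starting from $D^2\times\Sph^m$ and attaching such blocks
one after another, we adjoin a $k$-th root to the fundamental group at each
stage. The choice $k=2$ gives $\CPrufer$.

The part already built has a strictly convex boundary, but its convexity
may be very weak. The main difficulty is therefore to find a
$\sigma$-invariant Ricci-positive metric on $P$ whose outer boundary is
convex and whose holes are round and arbitrarily weakly concave. For a
metric $g$ on $\Sph^m$, define the \emph{volume radius}
\begin{equation*}
 \rad(g)=\bigl(\Vol(g)/\Vol(\Sph^m)\bigr)^{1/m}.
\end{equation*}
We measure the concavity of a hole by the scale-invariant products
$\kappa\cdot\rad$, where $\kappa$ runs over its principal curvatures.

\emph{Step 1: a convex hypersurface.} Let $p_0,\dots,p_{k-1}$ be an orbit
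of $\sigma$. The graph of
\begin{equation*}
 F(x)=|x|^2+\sum_j|x-p_j|,\qquad x\in\R^{m+1},
\end{equation*}
is positively curved and has $k$ conical points. Compress it linearly in
two directions. Convexity survives, while the volume of the link of each
conical point tends to zero. A small hole around such a point then has
small $\kappa\cdot\rad$. Since the links are strictly convex hypersurfaces
of a unit sphere, they have curvature greater than one throughout the
compression.

\emph{Step 2: the necks.} Given a path of metrics $g_u$, consider
\begin{equation}\label{eq:cylinder}
 G=\dd r^2+r^{2\gamma}g_{\varepsilon\log r},
 \qquad 1\le r\le R=e^{1/\varepsilon}.
\end{equation}
We apply this to the path of links, with $\gamma$ close to one. The result
is a Ricci-positive neck that makes a hole round and hardly changes
$\kappa\cdot\rad$.

\emph{Step 3: the mapping torus.} A small superharmonic warping of the
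circle makes the mapping torus Ricci-positive. The metric
\eqref{eq:cylinder}, now with $\gamma$ close to zero, converts its outer
boundary into a product of a round sphere and a circle. The construction
can then be repeated.

\subsection{Comparison with earlier constructions}

The scheme above, including the initial cap and the warping of the circle
by solutions of Dirichlet problems, is due to Wu and Yan. Adjoining roots
one at a time goes back to \cite{BNS7}. Ricci-positive metrics with weakly
concave round holes were first built by Perelman \cite{Perelman}, who
attached necks to holes in a sphere with a very short circle factor; see
also \cite{Burdick}. The compression in Step~1 is an extrinsic form of his
idea. Cones over slowly varying cross-sections of fixed volume, combined
with Moser's theorem, appear in Colding and Naber \cite[Lemma~2.1]{CN}. A
power-law version of such a cone is used in \cite[Appendix~B]{WY}. Our
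Lemma~\ref{lem:neck} is a variant of these, and we prove it in full.

The simplification has two sources. First, the convex hypersurface of
Step~1 gives every curvature inequality for the ambient space, the links
and the outer boundary directly from the Gauss equation. This replaces the
warping profiles, angular spheres and slice interpolations of
\cite[Section~4, Appendices~A and~B]{WY}. The outer boundary is rounded by
a convex combination of functions, so Hamilton's Ricci flow theorems are
not needed either. Second, one estimate for \eqref{eq:cylinder} replaces
the separate analyses of the neck, the path cylinder and the holonomy
interpolation cylinder in \cite[Appendix~A, Theorem~3.3, Section~6]{WY}.

Apart from textbook material, the only result we use without proof is
Perelman's gluing theorem. We do not revisit the description of the
universal cover and the volume growth in \cite[Section~8]{WY}.

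\subsection*{Organization of the paper}
Section~\ref{sec:tools} contains the estimate for \eqref{eq:cylinder} and
its two consequences. Section~\ref{sec:cobordism} constructs the metric on
$P$, and Section~\ref{sec:torus} turns it into a building block.
Section~\ref{sec:complete} stacks the blocks and proves
Theorems~\ref{thm:main} and~\ref{thm:subgroups}.

\section{Ricci-positive gluing and interpolation of metrics}
\label{sec:tools}

The second fundamental form of a boundary is
$\II(X,Y)=\langle\nabla_X\nu,Y\rangle$, where $\nu$ is the outward unit
normal. We write $\II>c$ when all its eigenvalues exceed $c$, and we call
the boundary \emph{strictly convex} when $\II>0$. All paths of metrics are
smooth.

The following theorem is from \cite[Section~4]{Perelman}. A detailed proof,
which changes the metric only in a thin collar, is in
\cite[Theorem~2]{BWW}.

\begin{theorem}[Perelman]\label{thm:gluing}
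Let $M_1$ and $M_2$ be compact Ricci-positive manifolds, and let $\phi$ be
an isometry from a boundary component of $M_1$ to one of $M_2$. If
$\II_1+\phi^*\II_2$ is positive definite, then $M_1\cup_\phi M_2$ has a
smooth Ricci-positive metric that equals the given metrics outside an
arbitrarily small neighborhood of the seam.
\end{theorem}

Let $(g_u)_{u\in[0,1]}$ be a path of metrics on a closed manifold $N^n$.
Define an endomorphism and a one-form by
\begin{equation*}
 A_u=\tfrac12\,g_u^{-1}\partial_ug_u,
 \qquad
 \xi_u=\divg_{g_u}A_u-\dd\tr A_u .
\end{equation*}

\begin{definition}\label{def:admissible}
The path is \emph{admissible} if there is $C_0>0$ such that
\begin{equation*}
 \xi_u(X)^2\le C_0\Ric_{g_u}(X,X)
 \qquad\text{for all }u\in[0,1],\ X\in TN .
\end{equation*}
\end{definition}

In particular $\Ric_{g_u}\ge0$ along an admissible path. By compactness,
every path of Ricci-positive metrics is admissible.

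For $\gamma,\varepsilon\in(0,1)$, let $G$ be the metric \eqref{eq:cylinder}
on $[1,R]\times N$, and write $u=\varepsilon\log r$. The shape operator of
the slice $\{r\}\times N$ with respect to $\partial_r$ is
\begin{equation}\label{eq:shape}
 S=\frac{\gamma\Id+\varepsilon A_u}{r}.
\end{equation}

\begin{lemma}\label{lem:estimate}
Let $(g_u)$ be admissible. There is a constant $C$, depending only on the
path, such that for all $\gamma,\varepsilon,\theta\in(0,1)$ and every
vector $V=a\,r\partial_r+r^{1-\gamma}X$ with $a\in\R$ and $X\in TN$,
\begin{equation}\label{eq:estimate}
\begin{split}
 \Ric_G(V,V)\ge{}&
 \Bigl(n\gamma(1-\gamma)-\varepsilon\lvert\tr A_u\rvert
        -\frac{C\varepsilon^2}{\theta}\Bigr)a^2\\
 &+(1-\theta)\Ric_{g_u}(X,X)
  +\bigl(\gamma(1-n\gamma)-C\varepsilon\bigr)|X|_{g_u}^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For any metric $G=\dd r^2+h_r$ with shape operator $S$, the Riccati,
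Codazzi and Gauss equations give
\begin{align*}
 \Ric_G(\partial_r,\partial_r)&=-\tr S'-\tr S^2,\\
 \Ric_G(\partial_r,X)&=(\divg S-\dd\tr S)(X),\\
 \Ric_G(X,X)&=\Ric_{h_r}(X,X)-h_r\bigl((S'+(\tr S)S)X,X\bigr),
\end{align*}
where $S'=\partial_rS$. In our case $h_r=r^{2\gamma}g_u$ has the same
connection and Ricci tensor as $g_u$, and \eqref{eq:shape} gives
$r^2S'=-\gamma\Id-\varepsilon A_u+\varepsilon^2\partial_uA_u$. With
$Y=r^{1-\gamma}X$, we obtain
\begin{align*}
 \Ric_G(r\partial_r,r\partial_r)
 &=n\gamma(1-\gamma)+\varepsilon(1-2\gamma)\tr A_u+O(\varepsilon^2),\\
 \Ric_G(r\partial_r,Y)&=\varepsilon\,\xi_u(Y),\\
 \Ric_G(Y,Y)
 &=\Ric_{g_u}(Y,Y)+\bigl(\gamma(1-n\gamma)+O(\varepsilon)\bigr)|X|_{g_u}^2 .
\end{align*}
The implied constants depend only on the path. By admissibility,
\begin{equation*}
 2\varepsilon\,|a\,\xi_u(Y)|
 \le\theta\Ric_{g_u}(Y,Y)+\frac{C_0\varepsilon^2}{\theta}a^2 .
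\end{equation*}
Finally $\Ric_{g_u}(Y,Y)\ge\Ric_{g_u}(X,X)$, because $r\ge1$ and
$\Ric_{g_u}\ge0$. Adding the terms gives \eqref{eq:estimate}.
\end{proof}

We use the estimate twice. When $\gamma$ is small, it moves a convex
boundary along any admissible path.

\begin{lemma}\label{lem:cylinder}
Let $(g_u)$ be admissible and let $\delta>0$. There are $R\ge4$ and a
Ricci-positive metric $\dd r^2+h_r$ on $[1,R]\times N$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h_1=g_0$, and $\II>-\delta$ at $r=1$;
\item $h_R$ is a constant multiple of $g_1$, and $\II>0$ at $r=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\gamma<\min\{\delta,1/n\}$ and $\theta=1/2$. For small
$\varepsilon$, the coefficients of $a^2$ and $|X|^2$ in \eqref{eq:estimate}
are positive, $R\ge4$, and the eigenvalues of $\gamma\Id+\varepsilon A_u$
lie in $(0,\delta)$. The boundary conditions follow from \eqref{eq:shape}.
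\end{proof}

When $\gamma$ is close to one, it gives a neck along which
$\kappa\cdot\rad$ is almost constant.

\begin{lemma}\label{lem:neck}
Let $m\ge2$ and $\delta,\eta>0$. Let $(g_u)$ be a path of metrics on
$\Sph^m$ with
\begin{equation}\label{eq:neck-hypothesis}
 \rad(g_u)^2\Ric_{g_u}>(m-1)\,\delta^2g_u
 \qquad(0\le u\le1).
\end{equation}
Then there is a Ricci-positive metric $\dd r^2+h_r$ on a cylinder
$[1,R]\times\Sph^m$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h_1$ and $h_R$ are isometric to constant multiples of $g_0$ and
$g_1$, respectively;
\item every principal curvature $\kappa$ of every slice, taken with respect
to $\partial_r$, satisfies $|\kappa\rad(h_r)-\delta|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale each $g_u$ so that $\rad(g_u)=\delta$. Then
\eqref{eq:neck-hypothesis} reads $\Ric_{g_u}>(m-1)g_u$. Since the volume is
constant, $\tr A_u$ has mean zero, and we can solve
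$\Delta_{g_u}v_u=-\tr A_u$ with $v_u$ smooth in $u$. Following Moser
\cite{Moser}, pull the path back by the flow of the time-dependent vector
field $\nabla^{g_u}v_u$. The volume form becomes independent of $u$, so we
may assume that $\tr A_u=0$.

Fix $\theta\in(0,1)$ so small that
$(1-\theta)\Ric_{g_u}\ge(m-1+\theta)g_u$, and set
$\gamma=1-\varepsilon^{3/2}$. Then $\gamma(1-m\gamma)=1-m+O(\varepsilon)$,
and \eqref{eq:estimate} becomes
\begin{equation*}
 \Ric_G(V,V)\ge
 \bigl(m\gamma\,\varepsilon^{3/2}-C\varepsilon^2/\theta\bigr)a^2
 +\bigl(\theta-O(\varepsilon)\bigr)|X|_{g_u}^2 .
\end{equation*}
Hence $\Ric_G>0$ for small $\varepsilon$. By \eqref{eq:shape},
\begin{equation*}
 \kappa\rad(h_r)=\delta\,r^{\gamma-1}\bigl(1+O(\varepsilon)\bigr),
 \qquad
 e^{-\sqrt\varepsilon}\le r^{\gamma-1}\le1 ,
\end{equation*}
which tends uniformly to $\delta$ as $\varepsilon\to0$.
\end{proof}

\section{An equivariant cobordism from a convex hypersurface}
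\label{sec:cobordism}

In this section we fix $m\ge2$ and $k\ge2$, and we assume that $k=2$ if
$m=2$. Let $\sigma$ be the rotation of $\R^{m+1}$ through the angle
$2\pi/k$ in the $(x_1,x_2)$-plane, and put $p_j=\sigma^je_1$ for
$j\in\Z/k\Z$. For $\lambda\ge0$, let $D_\lambda$ be the linear map that
multiplies $x_m$ and $x_{m+1}$ by $\lambda$ and leaves the other
coordinates unchanged. Then
\begin{equation}\label{eq:commute}
 D_\lambda p_j=p_j,\qquad D_\lambda\sigma=\sigma D_\lambda .
\end{equation}
For $m\ge3$ this holds because the rotated and compressed planes are
orthogonal. For $m=2$ it holds because $p_j=\pm e_1$ and
$\sigma=\operatorname{diag}(-1,-1,1)$.

For $0<\lambda\le1$, define
\begin{equation*}
 F(x)=|x|^2+\sum_j|x-p_j|,\qquad
 F_\lambda=F\circ D_\lambda^{-1},\qquad
 Y_\lambda=\{(x,z)\in\R^{m+1}\times\R:z=F_\lambda(x)\}.
\end{equation*}
By \eqref{eq:commute}, $\sigma$ acts isometrically on $Y_\lambda$ and
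permutes the \emph{vertices} $v_j=(p_j,F(p_j))$ cyclically. Away from the
points $p_j$, the function $F_\lambda$ is smooth with positive definite
Hessian. By the Gauss equation, $Y_\lambda$ has positive sectional
curvature away from its vertices.

Near $p_0$ we have
\begin{equation}\label{eq:expansion}
 F_\lambda(p_0+x)-F_\lambda(p_0)
 =|D_\lambda^{-1}x|+\langle b,x\rangle+Q_\lambda(x),
 \qquad
 b=2p_0+\sum_{j\ne0}\frac{p_0-p_j}{|p_0-p_j|},
\end{equation}
where $Q_\lambda$ is smooth near $0$ and $Q_\lambda(x)=O(|x|^2)$. Here we
used that the last two coordinates of $b$ vanish. Fix a smooth function
$\chi$ on $[0,1]$ with $\chi=1$ on $[0,1/2]$ and $\chi(1)=0$, and consider
the cones
\begin{equation*}
 \mathcal C_\lambda
 =\{z=|D_\lambda^{-1}x|+\chi(\lambda)\langle b,x\rangle\}\subset\R^{m+2}.
\end{equation*}
The cone $\mathcal C_1$ is round, and for $\lambda\le1/2$ the cone
$\mathcal C_\lambda$ is the tangent cone of $Y_\lambda$ at $v_0$. The link
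$\mathcal C_\lambda\cap\Sph^{m+1}$ is the image of the embedding
\begin{equation*}
 \iota_\lambda=\frac{w_\lambda}{|w_\lambda|}\colon\Sph^m\to\Sph^{m+1},
 \qquad
 w_\lambda(y)=\bigl(D_\lambda y,\ 1+\chi(\lambda)\langle b,y\rangle\bigr).
\end{equation*}
Let $\bar g_\lambda$ be the metric that $\iota_\lambda$ induces on
$\Sph^m$. Note that $\bar g_1$ is round.

\begin{lemma}\label{lem:links}
Every $\bar g_\lambda$ has sectional curvature greater than one, and
$\rad(\bar g_\lambda)\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
The cone $\mathcal C_\lambda$ is the graph of a function whose Hessian is
positive semidefinite and has only the radial direction in its kernel.
Hence the second fundamental form of the cone is definite on the tangent
spaces of the link. This restriction is the second fundamental form of the
link in $\Sph^{m+1}$, so the Gauss equation gives the first assertion.

The map $w_0$ never vanishes, since $D_0y=0$ implies
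$\langle b,y\rangle=0$. Therefore $\iota_\lambda$ converges smoothly, as
$\lambda\to0$, to $w_0/|w_0|$. This limit takes values in the
$(m-1)$-sphere $\Sph^{m+1}\cap\{x_m=x_{m+1}=0\}$, so its differential has
rank less than $m$ everywhere. Hence $\Vol(\bar g_\lambda)\to0$.
\end{proof}

We now cut off the top of the hypersurface and replace its vertices by
necks.

\begin{theorem}\label{thm:cobordism}
For every $\delta>0$ there is a compact, simply connected, Ricci-positive
manifold $(P^{m+1},h)$ with boundary
$\Sigma\sqcup I_0\sqcup\dots\sqcup I_{k-1}$, together with an
orientation-preserving isometry $\sigma$ of order $k$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma(I_j)=I_{j+1}$, and each $I_j$ is a unit round sphere with
$\II>-\delta$;
\item $\Sigma$ is strictly convex and can be identified with $\Sph^m$ so
that $\sigma|_\Sigma$ is the rotation above;
\item under this identification, a path of $\sigma$-invariant
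Ricci-positive metrics joins $h|_\Sigma$ to a constant multiple of
$g_{\Sph^m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the amount of compression.} Choose $0<\delta_0<\delta/3$ such
that $\rad(\bar g_\lambda)>\delta_0$ for all $\lambda\in[1/2,1]$. By
Lemma~\ref{lem:links} there is a largest $\mu\in(0,1/2)$ with
$\rad(\bar g_\mu)=\delta_0$. For $\lambda\in[\mu,1]$ we have
$\rad(\bar g_\lambda)\ge\delta_0$ and
$\Ric_{\bar g_\lambda}>(m-1)\bar g_\lambda$. By compactness there is
$\eta\in(0,\delta_0)$ such that
\begin{equation}\label{eq:slack}
 \rad(\bar g_\lambda)^2\Ric_{\bar g_\lambda}
 >(m-1)(\delta_0+\eta)^2\,\bar g_\lambda
 \qquad(\mu\le\lambda\le1).
\end{equation}
From now on we work with $Y=Y_\mu$.

\emph{Step 2: the holes.} For small $\tau>0$, let $U_j$ be the part of $Y$
at Euclidean distance less than $\tau$ from $v_j$. By \eqref{eq:expansion},
the distance from $v_0$ has positive derivative along the lifts to $Y$ of
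short segments issuing from $p_0$. So the $U_j$ are open balls with
disjoint closures, bounded by smooth spheres.

Again by \eqref{eq:expansion}, as $\tau\to0$ the hypersurfaces
$\tau^{-1}(Y-v_0)$ converge to $\mathcal C_\mu$, smoothly on compact sets
away from the origin. The cone meets the unit sphere orthogonally, and all
principal curvatures of the link inside the cone equal one. Consequently
$\tau^{-1}(\partial U_0-v_0)$ is isometric to $(\Sph^m,g^\tau)$, where
$g^\tau\to\bar g_\mu$ smoothly. Moreover, the principal curvatures $\kappa$
of $\partial U_0$ in $Y$, with respect to the normal pointing out of $U_0$,
satisfy $\tau\kappa\to1$. Thus $\kappa\rad(\partial U_0)\to\delta_0$
uniformly. Fix $\tau$ so small that
\begin{equation}\label{eq:hole}
 \kappa\rad(\partial U_0)<\delta_0+\eta/2 ,
\end{equation}
and so that \eqref{eq:slack} still holds for the perturbed path
\begin{equation*}
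 \bar g_\lambda+\frac{1-\lambda}{1-\mu}\,(g^\tau-\bar g_\mu),
 \qquad \mu\le\lambda\le1 .
\end{equation*}
As $\lambda$ decreases from $1$ to $\mu$, this path runs from a round
metric to $g^\tau$.

Choose $c>F(0)$ so large that every $\overline U_j$ lies in $\{z<c\}$, and
set
\begin{equation*}
 \Omega=(Y\cap\{z\le c\})\setminus\bigcup_jU_j,
 \qquad \Sigma=Y\cap\{z=c\}.
\end{equation*}
Projection to $\R^{m+1}$ identifies $\Omega$ equivariantly with a ball with
$k$ holes. Hence $\sigma$ preserves its orientation, and $\Omega$ is simply
connected because $m\ge2$.

\emph{Step 3: the necks.} Apply Lemma~\ref{lem:neck} to the perturbed path,
with $\delta_0+\eta$ in place of $\delta$ and $\eta/2$ in place of $\eta$.
Rescale the resulting neck so that its end $r=R$ is isometric to
$\partial U_0$. The principal curvatures of its slices satisfy
\begin{equation}\label{eq:neck-ends}
 \delta_0+\eta/2<\kappa\cdot\rad<\delta_0+3\eta/2<\delta .
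\end{equation}
The outward normal of $\Omega$ along $\partial U_0$ points into $U_0$. So
\eqref{eq:hole} and \eqref{eq:neck-ends} show that the two outward second
fundamental forms have positive definite sum. Attach the neck by
Theorem~\ref{thm:gluing}, and use $\sigma^j$ to copy the neck and the
smoothed collar to $\partial U_j$. We obtain a Ricci-positive manifold $P$,
diffeomorphic to $\Omega$, on which $\sigma$ acts isometrically with order
$k$. The free ends $I_j$ of the necks are round. Rescale $P$ so that they
have radius one. Then \eqref{eq:neck-ends} gives $\II>-\delta$ on $I_j$,
which proves (i).

\emph{Step 4: the outer boundary.} In the coordinates $x$, the Hessian of
the height function $z$ on $Y$ equals
$\Hess F_\mu/(1+|\nabla F_\mu|^2)$. It is positive definite, so $\Sigma$ is
strictly convex. Up to a constant factor, $h|_\Sigma$ is the metric of the
Euclidean hypersurface $\Sigma_0$ in the family
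\begin{equation*}
 \Sigma_u=\{x\in\R^{m+1}:(1-u)F_\mu(x)+u|x|^2=c\},\qquad 0\le u\le1 .
\end{equation*}
Since $c>F(p_j)\ge1$ and $c>F(0)$, the origin and the points $p_j$ lie
strictly inside every $\Sigma_u$. The defining function is convex and
proper, and near $\Sigma_u$ it is smooth with positive definite Hessian.
Thus the $\Sigma_u$ form a smooth family of $\sigma$-invariant, positively
curved radial graphs over $\Sph^m$, and $\Sigma_1$ is a round sphere
centered at the origin. Radial projection commutes with $\sigma$, and it
gives the identification in (ii) and the path in (iii).
\end{proof}

\begin{remark}
The assumption that $k=2$ when $m=2$ is used only in \eqref{eq:commute}.
Our argument therefore leaves open the question, raised in \cite{WY},
whether every subgroup of $\Q/\Z$ occurs in dimension four.
\end{remark}

\section{The mapping torus and the building block}
\label{sec:torus}

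By a \emph{round product} we mean the Riemannian product of a round
$m$-sphere and a circle. The next proposition gives a block that starts
from a prescribed round product and ends at another one.

\begin{proposition}\label{prop:block}
Let $m\ge2$ and $k\ge1$, with $k\le2$ if $m=2$. Given $\delta>0$ and a
round product $N_0$, there is a compact, connected, orientable,
Ricci-positive manifold $B^{m+2}$ with boundary
$\partial_iB\sqcup\partial_oB$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial_iB$ is isometric to $N_0$ and has $\II>-\delta$;
\item $\partial_oB$ is a strictly convex round product;
\item $\pi_1(B)\cong\Z$ is generated by the class $a$ of the circle factor
of $\partial_oB$, and the circle factor of $\partial_iB$ represents $a^k$;
\item the interior of $B$ contains a slab $([2,3]\times N,\dd r^2+h_r)$
that separates $\partial_iB$ from $\partial_oB$.
\end{enumerate}
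\end{proposition}

\begin{proof}
If $k=1$, apply Lemma~\ref{lem:cylinder} to the constant path on $N_0$.
Assume now that $k\ge2$, and let $N_0$ have sphere radius $\rho$ and circle
length $\ell$. Theorem~\ref{thm:cobordism} and a rescaling give
$(P,h,\sigma)$ whose spheres $I_j$ have radius $\rho$ and satisfy
$\II>-\delta$.

\emph{Step 1: warping the circle.} For $\beta\ge0$, let $\psi$ be the
solution of
\begin{equation*}
 \Delta_h\psi=-\beta,\qquad \psi|_\Sigma=1,\qquad \psi|_{I_j}=0 .
\end{equation*}
It is $\sigma$-invariant by uniqueness, and it is an affine function of
$\beta$. For $\beta=0$ the Hopf lemma gives $\partial_\nu\psi>0$ on
$\Sigma$, so we may fix $\beta>0$ for which this is still true. Put
$f=1+\alpha\psi$ with $\alpha>0$, and give $P\times\R$ the metric
$h+f^2\dd t^2$. Its Ricci tensor is block diagonal, equal to
\begin{equation*}
 \Ric_h-f^{-1}\Hess_hf\ \text{ on }TP,
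 \qquad
 -f^{-1}\Delta_hf=\alpha\beta/f\ \text{ on the unit vector }f^{-1}\partial_t .
\end{equation*}
The principal curvatures of $\partial P\times\R$ are those of $\partial P$
together with $\alpha\,\partial_\nu\psi/f$. Hence, for small $\alpha$, the
metric is Ricci-positive, $\Sigma\times\R$ is strictly convex, and
$\II>-\delta$ on each $I_j\times\R$.

\emph{Step 2: the quotient.} Let $W$ be the quotient of $P\times\R$ by the
orientation-preserving isometry $(x,t)\mapsto(\sigma x,t+\ell/k)$. As $P$
is simply connected, the projection $W\to\R/(\ell/k)\Z$ induces an
isomorphism on fundamental groups. Since $\sigma$ permutes the $I_j$
cyclically, $\sigma^k=\Id$, and $f=1$ on $I_j$, the inner boundary of $W$
is $I_0\times\R/\ell\Z=N_0$. Its circle factor covers the base circle $k$
times. After multiplying $t$ by $1+\alpha$, the outer boundary becomes
\begin{equation*}
 N=(\Sph^m\times\R)/\bigl((y,t)\sim(\sigma y,t+T)\bigr),
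 \qquad T=(1+\alpha)\ell/k,
\end{equation*}
with the metric $h|_\Sigma+\dd t^2$.

\emph{Step 3: an admissible path to a round product.} Let $(q_u)$ be the
path of Theorem~\ref{thm:cobordism}(iii), from $q_0=h|_\Sigma$ to a
multiple $q_1$ of $g_{\Sph^m}$. The metrics $q_u+\dd t^2$ descend to $N$.
Their Ricci tensors and one-forms $\xi_u$ are locally pulled back from
those of the Ricci-positive path $(q_u)$. So they form an admissible path.

It remains to remove the twist. Let $K$ be the Killing field of
$(\Sph^m,q_1)$ that generates the rotations of the $(x_1,x_2)$-plane, so
that $\sigma=\exp(2\pi K/k)$. For $\omega\in\R$ put
$\Phi_\omega(y,t)=(\exp(\omega tK)y,t)$, and let
\begin{equation*}
 g^\omega=\Phi_\omega^*(q_1+\dd t^2)
 =|\dd y+\omega K\dd t|_{q_1}^2+\dd t^2 .
\end{equation*}
These metrics have $\Ric\ge0$ and descend to $\Sph^m\times\R/T\Z$. The
metric $g^0$ is a round product. For $\omega_0=2\pi/(kT)$, the map
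$\Phi_{\omega_0}$ induces an isometry
\begin{equation*}
 (\Sph^m\times\R/T\Z,\,g^{\omega_0})\longrightarrow(N,\,q_1+\dd t^2),
\end{equation*}
which we use to identify the two manifolds. Differentiating in $\omega$
gives
\begin{equation*}
 \partial_\omega g^\omega
 =\Phi_\omega^*\bigl(K^\flat\otimes\dd t+\dd t\otimes K^\flat\bigr).
\end{equation*}
The tensor in parentheses is trace-free for $q_1+\dd t^2$. It is also
divergence-free, because $\dd t$ is parallel, $K$ does not depend on $t$,
and $\divg K=0$. Hence $\xi=0$ along the path from $g^{\omega_0}$ to $g^0$,
and this path is admissible too.

Reparametrize the two paths to be stationary near their common endpoint.
This multiplies $\xi$ by a bounded factor. Their concatenation is then an
admissible path from the metric induced on $N$ to a round product.

\emph{Step 4: attaching the cylinder.} Apply Lemma~\ref{lem:cylinder} to
this path, with the least principal curvature of $N\subset W$ in place of
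$\delta$. By Theorem~\ref{thm:gluing} we may glue the resulting cylinder
$[1,R]\times N$ to $W$ without changing the metric near $N_0$ or on
$\{r\ge2\}$. The resulting manifold $B$ satisfies (i), (ii) and (iv). It
deformation retracts onto $W$, and the circle factor of $\partial_oB$
covers the base circle once. Together with Step~2, this gives (iii).
\end{proof}

\section{Assembly of the complete manifold}
\label{sec:complete}

We need a first piece to which the blocks can be attached.

\begin{lemma}\label{lem:cap}
For $m\ge2$, the manifold $D^2\times\Sph^m$ has a Ricci-positive metric
whose boundary is a strictly convex round product.
\end{lemma}

\begin{proof}
Take $D^2=\{s\le\pi/4\}$ in the unit two-sphere, where $s$ is the distance
from a point, and use the metric
$g_{\Sph^2}+(1-\alpha\cos s)^2g_{\Sph^m}$. It is Ricci-positive for
$\alpha=0$, and hence for small $\alpha>0$. The boundary is a round
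product, with principal curvatures $1$ and $\alpha/(\sqrt2-\alpha)>0$.
\end{proof}

Both theorems of the introduction are special cases of the following
statement.

\begin{proposition}\label{prop:assembly}
Let $m\ge2$, and let $k_1,k_2,\dots$ be positive integers, all at most $2$
if $m=2$. Put $n_0=1$ and $n_j=k_1\cdots k_j$. Then there is a connected,
orientable, one-ended, complete manifold $M^{m+2}$ with $\Ric>0$ and
\begin{equation*}
 \pi_1(M)\cong\bigcup_{j\ge0}\frac1{n_j}\Z\Big/\Z .
\end{equation*}
\end{proposition}

\begin{proof}
\emph{Step 1: the metric.} Let $M_0$ be the manifold of
Lemma~\ref{lem:cap}. Suppose that we have built a compact Ricci-positive
manifold $M_{j-1}$ whose boundary is a strictly convex round product. Let
$B_j$ be the block of Proposition~\ref{prop:block} with $k=k_j$, with
$N_0=\partial M_{j-1}$, and with $\delta$ equal to the least principal
curvature of $\partial M_{j-1}$. By Theorem~\ref{thm:gluing}, the manifold
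$M_j=M_{j-1}\cup B_j$ is Ricci-positive, and its boundary $\partial_oB_j$
is again a strictly convex round product.

Perform these smoothings in pairwise disjoint neighborhoods of the seams
that avoid the slabs of Proposition~\ref{prop:block}(iv). The metrics then
stabilize on compact sets and define a smooth Ricci-positive metric on
$M=\bigcup_jM_j$.

\emph{Step 2: completeness, ends and orientation.} A curve from $M_0$ to
$M\setminus M_j$ crosses $j$ disjoint slabs, and each crossing has length
at least one. So every bounded set lies in one of the compact sets $M_j$,
and $M$ is complete. Each $M\setminus M_j$ is connected and unbounded, so
$M$ has exactly one end. At every stage we glue two connected orientable
manifolds along one connected hypersurface, so $M$ is connected and
orientable.

\emph{Step 3: the fundamental group.} Let $a_j\in\pi_1(M_j)$ be the class
of the circle factor of $\partial M_j$. We claim that $\pi_1(M_j)$ is
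cyclic of order $n_j$ with generator $a_j$. This is clear for $j=0$. Since
$m\ge2$, the group $\pi_1(\partial M_{j-1})$ is generated by the circle
factor. By induction, Proposition~\ref{prop:block}(iii) and the
Seifert--van Kampen theorem,
\begin{equation*}
 \pi_1(M_j)
 =\bigl\langle a_{j-1},a_j\bigm|
    a_{j-1}^{n_{j-1}}=1,\ a_{j-1}=a_j^{k_j}\bigr\rangle
 =\bigl\langle a_j\bigm|a_j^{n_j}=1\bigr\rangle .
\end{equation*}
The isomorphisms $\pi_1(M_j)\to\frac1{n_j}\Z/\Z$ given by
$a_j\mapsto1/n_j$ commute with the inclusions, because
$1/n_{j-1}=k_j/n_j$. Loops and homotopies have compact image, so $\pi_1(M)$
is the direct limit of these groups, which is their union in $\Q/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:assembly} with $k_j=2$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
List the elements of $\Gamma$ in a sequence, with repetitions if $\Gamma$
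is finite. The first $j$ terms generate a finite subgroup of $\Q/\Z$, which
is $\frac1{n_j}\Z/\Z$ for some $n_j$, and $n_{j-1}$ divides $n_j$. Apply
Proposition~\ref{prop:assembly} with $k_j=n_j/n_{j-1}$.
\end{proof}

\end{document}
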